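\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbf V}
\newcommand{\A}{\mathcal A}
\newcommand{\n}{\mathbf n}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Long-Time Convergence of Multiphase Flow]{Long-Time Convergence of Weighted, Multiphase, Volume-Preserving Mean Curvature Flow on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The volume-constrained MBO scheme for clustering approximates weighted, multiphase, volume-preserving mean curvature flow. This paper determines the long-time behavior of that flow on closed surfaces. For a generic smooth weight, every weak solution converges as $t\to\infty$ to a single partition bounded by finitely many arcs of constant weighted curvature. This holds for any number of phases, any volumes and any initial data, with no assumption on singularities, junctions or multiplicities. For every real-analytic weight, energy-dissipating solutions with only triple junctions at almost every time converge with an algebraic rate, however often their topology changes. The main ingredient is a regularity theorem: every stationary configuration is a finite network. It extends the structure theorem of Allard and Almgren for one-dimensional varifolds to interfaces that carry pressure jumps.

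\medskip
\noindent\textbf{Mathematical Subject Classification (MSC2020)}: 53E10, 49Q20 (Primary), 35B40, 58E10 (Secondary)
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The thresholding scheme of Merriman, Bence, and Osher \cite{MBO} becomes an effective clustering method once the size of every class is prescribed \cite{JME}. Suppose the data are sampled from a density $\rho$ on a closed manifold. Kr\"amer \cite{Kr} showed, assuming that no interface area is lost, that the large-data limit of this scheme converges for vanishing step size to \emph{weighted, multiphase, volume-preserving mean curvature flow}. On the interface between the phases $i$ and $j$ this flow reads
\begin{equation}\label{eq:flow}
V_{ij}=-H_{ij}-\langle \n_{ij},\nabla\log\rho\rangle+\lambda_i-\lambda_j ,
\end{equation}
where the multipliers $\lambda_i(t)$ keep the weighted volumes fixed.

That result concerns bounded time intervals. A clustering is read off only after the evolution has come to rest, and \cite{Kr} singles out the long-time behavior as the property one would like to understand. Does the flow come to rest, and at what kind of partition?

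The present paper answers both questions on surfaces. By Theorem \ref{the:main}, for a generic weight \emph{every} weak solution converges to one stationary partition, which is bounded by a finite network. The solution may change its topology infinitely often, have junctions of any order, and carry hidden interfaces. Theorem \ref{the:analytic} covers every real-analytic weight, for example the flat torus and the round sphere. It gives a rate for solutions that have only triple junctions at almost every time.

The earlier convergence results for weak solutions known to me concern \emph{two phases in flat spaces}. They treat flat flows in the plane \cite{JMPS}, on the flat two-torus \cite{ADK}, and in $\R^3$ \cite{JMOS}; see also \cite{AJJ}. They rest on quantitative Alexandrov theorems, and hence on an explicit list of equilibria. No such list exists for several phases or for a general weight. In the \emph{multiphase} case without volume constraints, Pluda and Pozzetta \cite{PP} proved a {\L}ojasiewicz--Simon inequality near a regular minimal network and deduced convergence of smooth flows that accumulate at one. Global weak solutions have been constructed as Brakke flows \cite{ST,LT}. For flows with fixed boundary, \cite{ST} gives convergence to a stationary varifold along a sequence of times.

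Two difficulties have to be overcome. The first is that the limit points are a priori only varifolds. Without pressure, Allard and Almgren \cite{AA} showed that stationary integral one-varifolds are finite networks. With pressure, nearly parallel sheets are pushed together or pulled apart according to the phase between them. This phase can change whenever two sheets meet, so junctions might accumulate. Theorem \ref{the:structure} rules this out. The sheets are viewed as colliding particles of total energy zero. A truncated virial identity, in the spirit of Graf's vector field from $N$-body scattering \cite{Graf}, shows that they either coincide or spread quadratically. A monotonicity formula of Weiss type \cite{Weiss} then produces a gap that stays open.

The second difficulty is that the {\L}ojasiewicz--Simon inequality \cite{Si83} is false in this class, even on the flat torus (Remark \ref{rem:necklace}). Instead, it is shown that for a generic weight only countably many stationary partitions share the same volumes and energy. This is related to the bumpy metrics theorems \cite{White,Staffa,CM}, but no nondegeneracy is proved. Sard's theorem is applied to differences of critical values, which handles tangential junctions and all volumes at once.

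The results are two-dimensional. They do not exchange the limits $h\downarrow0$ and $t\to\infty$ in the scheme, and their application to the scheme keeps the hypothesis of \cite{Kr}. I do not know whether the assumption on the junctions in Theorem \ref{the:analytic} can be dropped.

Chapter \ref{cha:main} states the results and derives the main theorems from the intermediate statements. Chapter \ref{cha:notation} collects the prerequisites, Chapter \ref{cha:bundles} analyzes nearly parallel sheets, and Chapter \ref{cha:proofs} contains the remaining proofs.

\section{Main Result and Structure of Proof}\label{cha:main}

Let $(M,g)$ be a closed, connected, oriented, smooth surface. Let $\rho>0$ be smooth, $\mu=\rho\Vol$, and $P\ge2$. A \emph{configuration} $(\V,\chi)$ consists of an integral one-varifold $\V$ and a partition $\chi\in BV(M,\{0,1\}^P)$, $\sum_i\chi_i=1$, such that
\[
\tfrac12\textstyle\sum_i|\nabla\chi_i|\le\|\V\| .
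\]
Thus $\V$ contains the interfaces, possibly together with hidden ones. The \emph{volumes} $v_i=\int\chi_i\,d\mu$ are always assumed positive. The \emph{energy} is $E=\int\rho\,d\|\V\|$.

Write $\tau$ for the unit tangent of $\V$. The \emph{slope} $D\in[0,\infty]$ is the least number for which there is a multiplier $\lambda\in\R^P$, normalized by $\lambda_P=0$, with
\begin{multline}\label{eq:slope}
\Big|\int\big(\rho\langle\tau,\nabla_\tau\xi\rangle+\langle\nabla\rho,\xi\rangle\big)\,d\|\V\|-\sum_i\lambda_i\int\chi_i\dv(\rho\xi)\,d\Vol\Big|\\
\le D\Big(\int\rho|\xi|^2\,d\|\V\|\Big)^{1/2}
\end{multline}
for all smooth vector fields $\xi$. The configuration is \emph{stationary} if $D=0$.

\begin{definition}[Weak Solution]\label{def:sol}
A measurable family of configurations $(\V_t,\chi(t))$, $t\ge0$, is a weak solution if the following conditions hold.
\begin{enumerate}[a)]
\item The volumes do not depend on $t$.
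\item There is a function $S\ge0$ with $\|\chi(t)-\chi(s)\|_{L^1}\le\int_s^tS$ for all $s<t$.
\item The energy is bounded and nonincreasing outside a null set of times, and $\int_0^\infty(S^2+D^2)\,dt<\infty$.
\end{enumerate}
\end{definition}

For a classical solution of \eqref{eq:flow}, take for $S$ a multiple of the $L^1$-norm of the normal velocity. Then c) follows from the energy dissipation identity. The definition deliberately asks for much less than a De Giorgi or Brakke inequality.

\begin{definition}[Network]
A configuration is a \emph{network} if $\V=\sum_e\theta_e[\gamma_e]$ with multiplicities $\theta_e\in\mathbb N$ and finitely many oriented $W^{2,2}$-arcs $\gamma_e$, the edges. These are embedded and disjoint except at their endpoints, the vertices. A closed curve is given one auxiliary vertex. The network is \emph{regular} if all $\theta_e=1$ and all non-auxiliary vertices are triple junctions.
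\end{definition}

Every edge has a phase $l_e$ on its left and a phase $r_e$ on its right, which may coincide. Let $\n$ be the left unit normal and $\kappa$ the curvature with respect to $\n$. A network is stationary exactly if
\begin{equation}\label{eq:ode}
\theta_e(\kappa-\partial_\n\log\rho)=\lambda_{l_e}-\lambda_{r_e}\quad\text{on every edge},
\end{equation}
and at every vertex the outgoing unit tangents, counted with multiplicity, sum to zero.

\begin{theorem}[Main Theorem]\label{the:main}
There is a residual subset $\mathcal G$ of $\{\rho\in C^\infty(M):\rho>0\}$ with the following property. If $\rho\in\mathcal G$, then every weak solution, with any number of phases and any volumes, satisfies
\[
\chi(t)\to\chi_\infty\quad\text{in }L^1(M)\text{ as }t\to\infty,
\]
where $\chi_\infty$ is the partition of a stationary network.
\end{theorem}

\begin{theorem}[Analytic Weights]\label{the:analytic}
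Let $M$, $g$, and $\rho$ be real-analytic. Consider a weak solution which is a regular network at almost every time and satisfies, for some $c>0$,
\begin{equation}\label{eq:edi}
E(t)+c\int_s^t(S^2+D^2)\le E(s)\quad\text{for almost all }s<t .
\end{equation}
Then $\|\chi(t)-\chi_\infty\|_{L^1}\le Ct^{-\gamma}$ for some $C,\gamma>0$, where $\chi_\infty$ is the partition of a stationary network. The same holds if the time slices are arbitrary networks with a bounded number of edges.
\end{theorem}

For regular networks, nothing is assumed about the number or the lengths of the edges. For the scheme, with thresholding energy $E_h$, one obtains the following.

\begin{corollary}\label{cor:mbo}
Let $\rho\in\mathcal G$. Let $\chi_h\to\chi$ be a convergent sequence of volume-constrained MBO evolutions as in \cite[Theorem 1]{Kr}, with positive volumes. Assume the hypothesis of that theorem for every $T$, namely
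\[
\limsup_{h\downarrow0}\int_0^TE_h(\chi_h)\,dt\le\frac1{\sqrt\pi}\sum_i\int_0^T\!\!\int_M\rho\,|\nabla\chi_i|\,dt .
\]
Then $\chi(t)$ converges as $t\to\infty$ to the partition of a stationary network.
\end{corollary}

The first step is to identify the limit points of a solution.

\begin{lemma}[Compactness]\label{lem:compact}
Fix the volumes and $E_0<\infty$. Every configuration with $E\le E_0$ and $D\le1$ satisfies $|\lambda|\le C$, $\|\delta\V\|(M)\le C$, and $\|\V\|(B_r(x))\le Cr$. If $D_n\to0$ along a sequence of such configurations, then a subsequence converges, as varifolds and in $L^1$, to a stationary configuration of energy $\lim E_n$.
\end{lemma}

\begin{theorem}[Structure of Stationary Configurations]\label{the:structure}
For every smooth weight, every stationary configuration is a network whose edges are smooth up to their endpoints.
\end{theorem}

Theorem \ref{the:structure} makes the problem finite-dimensional. A \emph{type} consists of a finite oriented graph, the labels $\theta_e,l_e,r_e$, and a base point $o$ from a fixed countable dense subset of $M$. A network has this type if it has these data and $o$ lies in phase $P$, off the edges. There are countably many types.

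Denote the initial and final vertex of $e$ by $e^-$ and $e^+$. For a given type, consider the finite-dimensional manifold of \emph{parameters}
\[
z=\big((x_a)_a,(T_e)_e,(\ell_e)_e,\lambda\big),\qquad x_a\in M,\quad T_e\in T_{x_{e^-}}M,\ |T_e|=1,\quad\ell_e\in\R .
\]
The parameter of a network lists its vertices, initial tangents, edge lengths, and multiplier. For any $z$, let $\bar\gamma_e$ be the unit speed solution of \eqref{eq:ode} with initial data $(x_{e^-},T_e)$, and put $y_e=\bar\gamma_e(\ell_e)$.

Let $\beta=*d\phi$, where $\dv\nabla\phi=\rho-\mu(M)\delta_o$. Then $d\beta=\rho\,d\Vol$ on $M\setminus\{o\}$, and $\beta$ depends linearly on $\rho$. Define
\[
L_e(x,\dot x)=\theta_e\rho(x)|\dot x|-(\lambda_{l_e}-\lambda_{r_e})\beta(\dot x).
\]
The extremals of $L_e$ are the solutions of \eqref{eq:ode}. Let $\pi_e^-$ and $\pi_e^+$ be the momenta $\partial_{\dot x}L_e$ of $\bar\gamma_e$ at $0$ and at $\ell_e$. For $v\in\R^{P-1}$ set
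\begin{equation}\label{eq:A}
\A(z;v,\rho)=\sum_{i<P}\lambda_iv_i+\sum_e\Big(\int_0^{\ell_e}L_e(\bar\gamma_e,\dot{\bar\gamma}_e)\,ds+\pi_e^+\big(\exp_{y_e}^{-1}x_{e^+}\big)\Big).
\end{equation}
This function is defined on the open set where the arcs avoid $o$ and each $\dist(y_e,x_{e^+})$ is below the injectivity radius. It is smooth, also along finite-dimensional families of weights, and it depends continuously on $\rho$ together with its derivatives. For analytic data it is analytic in $z$. Edges of length zero are allowed.

\begin{lemma}[Generating Function]\label{lem:generating}
Let $z$ be the parameter of a network of the given type with volumes $v$, energy $E$, and slope $D$.
\begin{enumerate}[a)]
\item If $D=0$, then $\A=E$ and $d_z\A=0$. Moreover, the derivative of $\A$ with respect to the weight is
\begin{equation}\label{eq:drho}
\partial_\rho\A[\psi]=\int\psi\,d\|\V\|-\sum_i\lambda_i\int\chi_i\psi\,d\Vol .
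\end{equation}
\item For $z$ in a compact subset of the domain of $\A$ and small $D$, one has $|d_z\A|\le CD$ and $|\A-E|\le CD^2$.
\end{enumerate}
\end{lemma}

Part a) leads to Proposition \ref{prop:countable}, and part b) to Proposition \ref{prop:loj}.

\begin{proposition}[Countability]\label{prop:countable}
There is a residual set $\mathcal G$ of weights such that for $\rho\in\mathcal G$, any $P$, any volumes, and any $E_*$, there are at most countably many stationary configurations with these volumes and energy $E_*$.
\end{proposition}

\begin{proposition}[{\L}ojasiewicz Inequality]\label{prop:loj}
Let the data be real-analytic. Fix the volumes, $E_*$, and $N\in\mathbb N$. There are $\varepsilon,C>0$ and $\alpha\in(\frac12,1)$ such that every network with at most $N$ edges and $|E-E_*|\le\varepsilon$ satisfies $|E-E_*|^\alpha\le CD$.
\end{proposition}

\begin{lemma}[Counting Edges]\label{lem:count}
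Fix the volumes and $E_0$. The number of edges of regular networks with $E\le E_0$ and $D\le1$ is bounded.
\end{lemma}

\begin{rem}\label{rem:necklace}
Proposition \ref{prop:loj} is false without the bound on the edges. On $\R^2/\mathbb Z^2$ with $\rho=1$ and $P=2$, let phase $1$ consist of a small disk of radius $R$ and, away from it, a chain of $k$ equal lenses along a closed geodesic of length one. Let the lenses be bounded by arcs of radius $R$. This network is stationary. Choose $R=R_k$ so that phase $1$ has a fixed area $\pi R_*^2$. Expanding the length and area of the lenses gives
\[
E=2\pi R_*+2-\frac{1}{12R_*^2k^2}+O(k^{-4}).
\]
So the critical values accumulate, and the number of junctions in Theorem \ref{the:structure} is not bounded in terms of the energy.
\end{rem}

The main results now follow quickly.

\begin{proof}[Proof of Theorem \ref{the:main}]
Let $E_\infty$ be the limit of the energy and let $t_n\to\infty$. By Definition \ref{def:sol}\,c) there are $t_n'\in(t_n,t_n+1)$ with $D(t_n')\to0$ and $E(t_n')\to E_\infty$. By b) and c), $\|\chi(t_n')-\chi(t_n)\|_{L^1}\to0$. Lemma \ref{lem:compact} and Theorem \ref{the:structure} show that a subsequence of $\chi(t_n)$ converges to the partition of a stationary network with the given volumes and energy $E_\infty$. So far the weight was arbitrary.

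The curve $t\mapsto\chi(t)$ is therefore continuous and precompact in $L^1$. Its set of limit points is nonempty, compact, and connected. For $\rho\in\mathcal G$ this set is countable by Proposition \ref{prop:countable}. A countable connected metric space is a single point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:analytic}]
Let $e(t)=E(t)-E_\infty\ge0$. By Lemma \ref{lem:count} and Proposition \ref{prop:loj}, $e^\alpha\le CD$ for almost every large $t$; this is trivial when $D>1$. If $e$ reaches zero, then $S=0$ afterwards by \eqref{eq:edi}. Otherwise \eqref{eq:edi} gives almost everywhere
\[
-e'\ge2cSD\ge c'Se^\alpha\qquad\text{and}\qquad-e'\ge cD^2\ge c'e^{2\alpha}.
\]
Since $e$ is monotone, these inequalities integrate to $\int_t^\infty S\le Ce(t)^{1-\alpha}$ and $e(t)\le Ct^{-1/(2\alpha-1)}$. This is the claim with $\gamma=\frac{1-\alpha}{2\alpha-1}$. The limit was identified in the previous proof.
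\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mbo}]
Let $\V_t$ be the unit density varifold on the interfaces of $\chi(t)$. The volumes are constant because the scheme preserves them. By \cite[Theorem 1]{Kr}, the phases have normal velocities $V_i$ and mean curvatures $H_i$, and
\[
\sum_i\int_0^T\!\!\int_M\Big(V_i^2+\big(H_i+\langle\n_i,\nabla\log\rho\rangle-\Lambda_i\big)^2\Big)\rho\,|\nabla\chi_i|\,dt
\]
is bounded uniformly in $T$, for suitable $\Lambda_i(t)$. With $S=\sum_i\int|V_i||\nabla\chi_i|$, the Cauchy--Schwarz inequality gives $\int_0^\infty(S^2+D^2)<\infty$.

The functions $t\mapsto E_h(\chi_h(t))$ are bounded and nonincreasing, so a subsequence converges pointwise to a monotone function. By the lower semicontinuity of the thresholding energy \cite[Lemma 3]{Kr}, this function is at least $\frac2{\sqrt\pi}E(t)$ almost everywhere. The hypothesis forces equality. Hence $\chi$ is a weak solution and Theorem \ref{the:main} applies.
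\end{proof}

\section{Notation and Prerequisites}\label{cha:notation}

An integral one-varifold $\V$ has weight $\|\V\|=\theta\mathcal H^1$ on a rectifiable set, with $\theta\in\mathbb N$. Its first variation is $\delta\V(\xi)=\int\langle\tau,\nabla_\tau\xi\rangle\,d\|\V\|$. The unit density varifold on a curve $\gamma$ is denoted by $[\gamma]$. In the plane, $x^\perp$ is the component of $x$ normal to $\tau$. The following classical results are used; see \cite{Allard,SiGMT} for i) and ii), and \cite{Loj} for iv).

\begin{enumerate}[i)]
\item \textbf{Allard's compactness theorem.} Integral varifolds with locally bounded mass and first variation subconverge to an integral varifold.
\item \textbf{Monotonicity formula.} Let $\V$ be an integral one-varifold near $0\in\R^2$, with $0$ in its support and $|\delta\V(\xi)|\le C\int|\xi|\,d\|\V\|$. Then for small $r$,
\[
\|\V\|(B_r)\le Cr\qquad\text{and}\qquad\int_{B_r}|x^\perp|^2|x|^{-3}\,d\|\V\|<\infty .
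\]
Every sequence of dilations $r_n^{-1}\V$ with $r_n\to0$ subconverges to a tangent cone $\sum_a\theta_a[\R_+e_a]$. This is a finite sum with $\theta_a\in\mathbb N$, $|e_a|=1$, and $\sum_a\theta_ae_a=0$. The supports converge locally in the Hausdorff distance.
\item \textbf{Sard's theorem.} The critical values of a smooth map between finite-dimensional manifolds form a null set.
\item \textbf{{\L}ojasiewicz inequality.} If $f$ is real-analytic near $z_*$, then $|f(z)-f(z_*)|^\alpha\le C|df(z)|$ near $z_*$ for some $\alpha\in(\frac12,1)$.
\end{enumerate}

For a network with $D<\infty$, integration by parts in \eqref{eq:slope} shows that the tangents are balanced at every vertex and that
\begin{equation}\label{eq:approxode}
\|\theta_e(\kappa-\partial_\n\log\rho)-(\lambda_{l_e}-\lambda_{r_e})\|_{L^2(\gamma_e)}\le CD ,
\end{equation}
where $C$ depends only on $\rho$ and $\theta_e$. In particular, the junctions of a regular network then have angles $2\pi/3$. The function $p=\sum_i\lambda_i\chi_i$ is called the \emph{pressure}. It is constant on each component of the complement of the support of $\V$.

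\section{Estimates Involving Bundles of Graphs}\label{cha:bundles}

In this chapter $(x,y)$ denote planar coordinates and $\tau=(\tau_x,\tau_y)$. The first lemma resolves a multiple line into sheets. Similar slicing arguments appear in \cite{AA}.

\begin{lemma}[Decomposition into Graphs]\label{lem:graphs}
Let $I$ be an open interval. Let $\V_n$ be integral one-varifolds in $I\times(-b,b)$ which converge to $m[I\times\{0\}]$ together with their supports, and whose total first variation tends to zero. Let $I'\Subset I$ and $\sigma>0$. For large $n$, over $I'$ and in $\{|y|<b/2\}$, the varifold $\V_n$ is the sum of the graphs of $\sigma$-Lipschitz functions $u_1\le\dots\le u_m$.
\end{lemma}

\begin{proof}
All test fields are cut off in $y$ away from the support.

\emph{Step 1}: The tangents are almost horizontal. Test with $\eta(x)\psi(y)e_y$, where $\eta\ge0$ is a cutoff equal to one near $\overline{I'}$ and $\psi$ is nondecreasing with values in $[0,1]$. Since $\int|\eta'\tau_y|\,d\|\V_n\|\to0$, this gives
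\[
\int\eta\,\psi'(y)\,\tau_y^2\,d\|\V_n\|\le\varepsilon_n\to0
\]
uniformly in $\psi$. By the coarea formula, $\sum_{\{y=c\}}\eta\theta|\tau_y|\le\varepsilon_n$ for almost every $c$. Hence $|\tau_y|\le\varepsilon_n$ holds $\|\V_n\|$-almost everywhere on $\{\eta=1\}$.

\emph{Step 2}: Counting the sheets. Testing with $\psi(x)e_x$ shows that $c\mapsto\sum_{\{x=c\}}\theta|\tau_x|$ has total variation $o(1)$. Its mean tends to $m$. By Step 1, almost every vertical line therefore meets $\V_n$ in exactly $m$ points, counted with multiplicity. Call their heights $u_1\le\dots\le u_m$. By the coarea formula, $\|\V_n\|$ is carried by these points.

\emph{Step 3}: The Lipschitz bound. Let $h(x)=a+\sigma x$ with $a\in\mathbb Q$. Test with $\psi(x)\zeta(y-h(x))e_x$, where $\psi,\zeta$ have values in $[0,1]$ and $\zeta'\ge0$. The tangential divergence is
\[
\psi'\zeta\tau_x^2+\psi\zeta'\,(\tau_y-\sigma\tau_x)\tau_x ,
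\]
and the second term is nonpositive by Step 1. Let $\psi$ and $\zeta$ tend to the characteristic functions of $(c,c')$ and $(0,\infty)$. It follows that, for almost all $c<c'$, the number of points above $h$ at $c'$ exceeds the number at $c$ by at most $o(1)$. Both numbers are integers, so $u_i(c)\le h(c)$ implies $u_i(c')\le h(c')$. Varying $a$, and repeating the argument with $-\sigma$, gives the claim.
\end{proof}

From now on let $(\V,\chi)$ be stationary, and take an oriented chart centered at a point $x_0$. A \emph{bundle of size $m$} is a Lipschitz map $u=(u_1,\dots,u_m)$ on $[0,\delta)$ with $u_1\le\dots\le u_m$, $u(0)=0$, and
\[
\omega(x):=\esssup_{(0,x)}|u'|\to0\quad\text{as }x\downarrow0,
\]
such that $\V$ equals the sum of the graphs in a neighborhood of $\{0<x<\delta,\ u_1\le y\le u_m\}$. Up to decreasing $\delta$, this notion is invariant under changes of chart that preserve the direction of the positive $x$-axis at the origin.

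Write $w_j=u_{j+1}-u_j$ for the \emph{gaps}. The pressure has constant values $p_0$ just below $u_1$ and $p_m$ just above $u_m$. In the $j$-th gap it has a value $p_j$ that is constant on each component of $\{w_j>0\}$.

Let $\gamma$ be the solution of $m(\kappa-\partial_\n\log\rho)=p_m-p_0$ that leaves $x_0$ in the direction of the bundle. Choose the chart such that
\[
\gamma=\{y=0\}\qquad\text{and}\qquad d\mu=dx\,dy .
\]
This is achieved by taking Fermi coordinates and reparametrizing $y$.

\begin{lemma}[Equations of a Bundle]\label{lem:equations}
After an area-preserving linear scaling of the chart, there are a smooth function $Q(x,y,\dot y)$ and functions $c_1,\dots,c_{m-1}$ with the following properties. The function $Q$ and its first derivatives in $(y,\dot y)$ vanish at $y=\dot y=0$, and $Q_{\dot y\dot y}(0,0,0)=1$. Each $c_j$ takes finitely many values and is constant on each component of $\{w_j>0\}$. Put
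\[
U=\sum_jc_jw_j,\qquad\pi_i=Q_{\dot y}(x,u_i,u_i'),\qquad F_i=Q_y(x,u_i,u_i').
\]
Then, in the sense of distributions,
\begin{equation}\label{eq:energy}
\Big(\sum_i\big(u_i'\pi_i-Q(x,u_i,u_i')\big)+U\Big)'=-\sum_iQ_x(x,u_i,u_i').
\end{equation}
Moreover, on any subinterval,
\begin{equation}\label{eq:virial}
(\pi\cdot Y)'=\pi\cdot Y'+F\cdot Y-\sum_jc_j(Y_{j+1}-Y_j)
\end{equation}
for every Lipschitz map $Y$ into $\R^m$ that locally satisfies $|Y_{j+1}-Y_j|\le Cw_j$.
\end{lemma}

\begin{proof}
The weighted length of a graph is $\int L(x,u_i,u_i')\,dx$ with $L$ smooth and $L_{\dot y\dot y}>0$. Let $f=(p_0-p_m)/m$ and $c_j=p_j-p_0+jf$. Then
\[
p_0u_1+\sum_jp_jw_j-p_mu_m=f\sum_iu_i+U .
\]
The curve $y=0$ is an extremal of $L-fy$. Hence, with $B(x)=L_{\dot y}(x,0,0)$,
\[
Q:=L-fy-L(x,0,0)-B(x)\dot y-B'(x)y
\]
vanishes together with its first derivatives at $y=\dot y=0$. The last three terms form a null Lagrangian and do not affect \eqref{eq:energy} or \eqref{eq:virial}. A scaling $(x,y)\mapsto(ax,y/a)$ normalizes $Q_{\dot y\dot y}(0,0,0)$.

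Test stationarity with a field that equals $\phi(x)\partial_x$ near the bundle, where $\phi$ has compact support. The length contributes $\sum_i\int(L_x\phi+(L-u_i'L_{\dot y})\phi')$. The pressure contributes $-\int(f\sum_iu_i+U)\phi'$. This gives \eqref{eq:energy}.

Next test with $\psi(x,y)\partial_y$ and write $\psi_i(x)=\psi(x,u_i(x))$. The length contributes $\sum_i\int(L_y\psi_i+L_{\dot y}\psi_i')$. The pressure contributes $-\int(f\sum_i\psi_i+\sum_jc_j(\psi_{j+1}-\psi_j))$. By mollification, Lipschitz functions $\psi$ are admissible, since the $\psi_i'$ converge weakly-$*$. The condition on $Y$ ensures that $\psi_i=\phi Y_i$ defines a Lipschitz function on the union of the graphs. Extending it to the plane gives \eqref{eq:virial}.
\end{proof}

The next lemma is the core of the regularity theory.

\begin{lemma}[Splitting of Bundles]\label{lem:split}
After decreasing $\delta$, either $u\equiv0$, or there is a $j$ with $w_j>0$ on all of $(0,\delta)$.
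\end{lemma}

\begin{proof}
Put $J(x)=\int_0^x|u'|^2$. If $J$ vanishes at some $x>0$, the first alternative holds. So assume $J>0$ on $(0,\delta)$. Throughout, $x$ is small.

\emph{Step 1}: Basic estimates. One has $|u|\le x\omega$, $|u|^2\le xJ$, and $J\le x\omega^2$. Taylor expansion of $Q$ gives
\begin{equation}\label{eq:pi}
\pi=u'+O\big((x+\omega)|u'|+|u|\big),\qquad|F|\le C(|u|+|u'|).
\end{equation}
The quantity differentiated in \eqref{eq:energy} tends to zero as $x\downarrow0$, and $|Q_x|\le C(y^2+\dot y^2)$. Hence almost everywhere
\begin{equation}\label{eq:zero}
-U=\tfrac12|u'|^2+O\big((x+\omega)|u'|^2+J\big).
\end{equation}
Since $|U|\le C|u|\le Cx\omega$, it follows that $\omega^2\le Cx\omega$, that is,
\begin{equation}\label{eq:upper}
\omega(x)\le Cx .
\end{equation}

Let $\Pi_j=\sum_{i>j}\pi_i$. Apply \eqref{eq:virial} with $Y_i=1$ for $i>j$ and $Y_i=0$ otherwise, and also with $Y=(1,\dots,1)$. This yields
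\begin{equation}\label{eq:gap}
\Pi_j'=-c_j+O(\omega)\ \text{ on }\{w_j>0\},\qquad\sum_i\pi_i=O(x\omega).
\end{equation}
Suppose $x$ lies in a component $(a,b)$ of $\{w_j>0\}$ on which $c_j\ne0$. There $\Pi_j$ is monotone with a slope bounded away from zero, while $|\Pi_j|\le C\omega(x)$ on $(a,x)$. Hence $x-a\le C\omega(x)$. Since $w_j(a)=0$, this proves
\begin{equation}\label{eq:smallgap}
w_j(x)\le C_1\omega(x)^2\quad\text{whenever }c_j(x)\neq0 .
\end{equation}

\emph{Step 2}: It holds $J(x)\ge c\,\omega(x)^3$.

Write $\omega=\omega(x)$. By \eqref{eq:zero} there is a $t\le x$ with $|U(t)|\ge\omega^2/32$. The function $U$ is $C\omega$-Lipschitz on $[0,x]$ and vanishes at $0$. So $|U|\ge\omega^2/64$ on a subinterval of $(0,x)$ of length $c\,\omega$. On this interval \eqref{eq:zero} gives $|u'|^2\ge c\,\omega^2$.

\emph{Step 3}: For almost every $x$,
\begin{equation}\label{eq:graf}
J(x)\le C\omega(x)^2|u'(x)|+Cx\,\omega(x)^3 .
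\end{equation}

Gaps with $c_j=0$ may be much wider than $\omega^2$, so the virial identity has to be truncated. Let $\mathsf P$ be the nearest point projection onto the convex cone $\{\zeta\in\R^m:\zeta_1\le\dots\le\zeta_m\}$, and let $\mathbf b=(1,2,\dots,m)$. For $R>0$ define
\[
Y=u-\mathsf P(u-R\mathbf b).
\]
As $\mathsf P$ is $1$-Lipschitz and $\mathsf Pu=u$, one has $|Y|\le CR$, $|Y'|\le2|u'|$, and $u'\cdot Y'\ge0$.

If $(\mathsf P\zeta)_j<(\mathsf P\zeta)_{j+1}$, then one may raise the $j$-th coordinate of $\mathsf P\zeta$, or lower the next one, without leaving the cone. Minimality then gives $\zeta_j\le(\mathsf P\zeta)_j<(\mathsf P\zeta)_{j+1}\le\zeta_{j+1}$. Applied to $\zeta=u-R\mathbf b$, this shows
\[
Y_{j+1}-Y_j=w_j\quad\text{whenever }w_j\le R .
\]
Together with $|Y|\le CR$, it follows that $Y$ is admissible in \eqref{eq:virial}.

Choose $R\in2^{\mathbb Z}$ with $C_1\omega(x)^2\le R<2C_1\omega(x)^2$. By \eqref{eq:smallgap}, $\sum_jc_j(Y_{j+1}-Y_j)=U$ on $(0,x)$. Thus \eqref{eq:virial}, \eqref{eq:pi}, and \eqref{eq:zero} give on $(0,x)$
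\[
(\pi\cdot Y)'\ge\tfrac13|u'|^2-CJ-C|u||u'|-CR(|u|+|u'|).
\]
Integrate, and use that $\pi\cdot Y\to0$ at the origin and $\int_0^x(J+|u||u'|)\le2xJ(x)$. The result is
\[
\tfrac14J(x)\le CR|u'(x)|+CRx\,\omega(x).
\]
Only countably many values of $R$ occur, so this holds for almost every $x$. This is \eqref{eq:graf}.

\emph{Step 4}: It holds $|u(x)|\ge cx^2$.

Steps 2 and 3 together give $|u'|\ge c\,\omega$ and $J\le C\omega^3$ almost everywhere. Therefore $J'=|u'|^2\ge cJ^{2/3}$. Since $J>0$, this implies $J\ge cx^3$, and hence $|u'|\ge c\,\omega\ge cx$. By \eqref{eq:zero}, $cx^2\le|U|\le C|u|$.

\emph{Step 5}: Monotonicity. By \eqref{eq:upper}, the estimates of Step 1 become $\pi=u'+O(x^2)$ and $-U=\frac12|u'|^2+O(x^3)$. Now \eqref{eq:virial} with $Y=u$ gives
\[
u\cdot u'=\tfrac32J+O(x^4).
\]
The function $W=x^{-3}J-x^{-4}|u|^2$ is bounded, and the last identity yields
\[
W'=\frac{|u'|^2}{x^3}-\frac{3J}{x^4}-\frac{2u\cdot u'}{x^4}+\frac{4|u|^2}{x^5}=\frac1{x^3}\Big|u'-\frac{2u}x\Big|^2+O(1).
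\]
So the bounded function $a(x)=u(x)/x^2$ satisfies $\int_0^\delta x|a'|^2\,dx<\infty$.

\emph{Step 6}: Conclusion. Suppose $x_n\downarrow0$ and $a(x_n)\to a^*$. By Step 5, $a(x_nt)\to a^*$ uniformly for $t\in[1,2]$, and $u'(x_nt)/x_n\to2ta^*$ in $L^2(1,2)$. If $a^*_j<a^*_{j+1}$, then the $j$-th gap is open on $[x_n,2x_n]$ for large $n$. Hence \eqref{eq:gap} shows that $-2\sum_{i>j}a_i^*$ is one of the finitely many values of $c_j$. It also shows that $\sum_ia_i^*=0$.

These relations determine $a^*$ from its blocks of equal entries and the values of the $c_j$ between the blocks. So there are only finitely many possibilities for $a^*$. The set of limit points of $a$ is connected, and therefore $a(x)\to a^*$ as $x\downarrow0$. By Step 4, $a^*\neq0$. Its entries sum to zero, so $a^*_j<a^*_{j+1}$ for some $j$. Then $w_j>0$ for all small $x>0$.
\end{proof}

\section{Proofs}\label{cha:proofs}

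\begin{proof}[Proof of Lemma \ref{lem:compact}]
Suppose that $|\lambda^n|\to\infty$ along a sequence for which \eqref{eq:slope} holds with bounded constants. By compactness in $BV$, one may assume $\chi^n\to\chi$ and $\lambda^n/|\lambda^n|\to\hat\lambda$. Dividing \eqref{eq:slope} by $|\lambda^n|$ shows that $\sum_i\hat\lambda_i\chi_i$ is constant on $M$. All phases have positive volume and $\hat\lambda_P=0$, so $\hat\lambda=0$, a contradiction. This bounds $\lambda$. It also shows that the least constant in \eqref{eq:slope} is attained.

Testing \eqref{eq:slope} with $\xi/\rho$ and using $|\nabla\chi_i|\le2\|\V\|$ gives
\[
|\delta\V(\xi)|\le C\int|\xi|\,d\|\V\|+CD\Big(\int|\xi|^2\,d\|\V\|\Big)^{1/2}.
\]
This bounds the first variation. In normal coordinates, the field $x/\max\{|x|,r\}$, multiplied by a fixed cutoff, then yields $\|\V\|(B_r)\le Cr$. The last claim follows from Allard's theorem and compactness in $BV$, since \eqref{eq:slope} and the inequality $\frac12\sum_i|\nabla\chi_i|\le\|\V\|$ pass to the limit.
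\end{proof}

\begin{proof}[Proof of Theorem \ref{the:structure}]
Let $x_0$ lie in the support of $\V$, and take isothermal coordinates $g=e^{2\varphi}|dx|^2$ centered there. Testing with $\xi/(\rho e^\varphi)$ shows that the Euclidean first variation is bounded by a multiple of the weight measure. So the monotonicity formula applies.

\emph{Step 1}: The tangent cone is unique (cf.\ \cite{AA}).

Let $f$ be smooth and positively $1$-homogeneous on $\R^2\setminus\{0\}$. Then $|\nabla^2f(\tau,\tau)|\le C|x^\perp|^2|x|^{-3}$. Let $\eta$ be smooth, equal to one on $[0,\frac12]$ and zero on $[1,\infty)$. Put
\[
\Phi(r)=\int\frac1r\,\eta'\Big(\frac{|x|}r\Big)\Big\langle\tau,\frac x{|x|}\Big\rangle\langle\tau,\nabla f\rangle\,d\|\V\| .
\]
For $r'<r$, testing with $(\eta(|x|/r)-\eta(|x|/r'))\nabla f$ gives
\[
|\Phi(r)-\Phi(r')|\le Cr+C\int_{B_r}|x^\perp|^2|x|^{-3}\,d\|\V\| .
\]
So $\Phi$ has a limit as $r\downarrow0$. For every tangent cone this limit equals $-\sum_a\theta_af(e_a)$. As $f$ is arbitrary, the cone is unique.

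\emph{Step 2}: Near $x_0$, the varifold is a finite sum of bundles.

Rotate a ray of the cone, of multiplicity $m$, onto the positive $x$-axis. Apply Lemma \ref{lem:graphs} to $r^{-1}\V$ with $I=(\frac12,3)$, $I'=(1,2)$, and $b$ so small that the other rays are avoided. Near the ray and over $(r,2r)$, the varifold $\V$ is then a sum of $m$ ordered graphs, whose Lipschitz constants tend to zero with $r$. Ordered graphs agree on overlaps, so they form a bundle. By the convergence of the supports, the bundles of the different rays cover the support in a punctured neighborhood of $x_0$.

\emph{Step 3}: Conclusion. Apply Lemma \ref{lem:split} to a bundle. In the first case, the bundle is the smooth arc $\gamma$ with multiplicity $m$, and $\gamma$ solves \eqref{eq:ode}. In the second case, $(u_1,\dots,u_j)$ and $(u_{j+1},\dots,u_m)$ are bundles of smaller size. By induction on $m$, near $x_0$ the varifold consists of finitely many smooth arcs that issue from $x_0$, solve \eqref{eq:ode}, and are otherwise disjoint.

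Their tangents are balanced, so there are at least two arcs. If there are exactly two, they have opposite tangents, the same multiplicity, and the same adjacent phases, and hence form one smooth arc. The points with at least three arcs are isolated. The claim follows from the compactness of the support.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:generating}]
Let $\epsilon_{ie}=\mathbf 1_{l_e=i}-\mathbf 1_{r_e=i}$. Since $o$ lies in phase $P$, Stokes' theorem gives, for a network with edges $\gamma_e$,
\begin{equation}\label{eq:stokes}
v_i=\sum_e\epsilon_{ie}\int_{\gamma_e}\beta\quad(i<P),\qquad\text{hence}\qquad E=\sum_{i<P}\lambda_iv_i+\sum_e\int_{\gamma_e}L_e .
\end{equation}
The arcs $\bar\gamma_e$ are extremals of the $1$-homogeneous Lagrangians $L_e$. Therefore
\[
d_z\int_0^{\ell_e}L_e=\pi_e^+(dy_e)-\pi_e^-(dx_{e^-})-\sum_{i<P}\epsilon_{ie}\,d\lambda_i\int_{\bar\gamma_e}\beta .
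\]
The differential of $\pi_e^+(\exp_{y_e}^{-1}x_{e^+})$ is $\pi_e^+(dx_{e^+}-dy_e)+O(\dist(y_e,x_{e^+}))$, where nearby tangent spaces are identified by parallel transport. The terms in $dy_e$ cancel, and one obtains
\begin{multline}\label{eq:dA}
d_z\A=\sum_a\Big(\sum_{e^+=a}\pi_e^+-\sum_{e^-=a}\pi_e^-\Big)(dx_a)+\sum_{i<P}\Big(v_i-\sum_e\epsilon_{ie}\int_{\bar\gamma_e}\beta\Big)d\lambda_i\\
+O\Big(\sum_e\dist(y_e,x_{e^+})\Big).
\end{multline}
For the true edges $\gamma_e$, the momenta at each vertex sum to zero. Indeed, the tangents are balanced, and the pressure jumps multiplying $\beta$ add up to zero around the vertex.

a) If $D=0$, then $\bar\gamma_e=\gamma_e$. So \eqref{eq:stokes} and \eqref{eq:dA} give $\A=E$ and $d_z\A=0$. When $\rho$ is varied, the same cancellation leaves only the explicit dependence of $L_e$ on $\rho$. By Stokes' theorem this is \eqref{eq:drho}.

b) By \eqref{eq:approxode} and Gr\"onwall's inequality, $\gamma_e=\exp_{\bar\gamma_e}\zeta_e$ with $\zeta_e(0)=0$ and $\|\zeta_e\|_{C^1}\le CD$. So every term in \eqref{eq:dA} is $O(D)$. Taylor expansion about the extremal gives
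\[
\int_{\gamma_e}L_e=\int_{\bar\gamma_e}L_e+\pi_e^+(\zeta_e(\ell_e))+O(D^2),\qquad\zeta_e(\ell_e)=\exp_{y_e}^{-1}x_{e^+}.
\]
Comparing \eqref{eq:A} with \eqref{eq:stokes} shows that $|\A-E|\le CD^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:countable}]
\emph{Step 1}: Definition of $\mathcal G$. Fix the following data:
\begin{itemize}
\item the number $P$, and $P+1$ types with generating functions $\A_0,\dots,\A_P$;
\item functions $\psi_1,\dots,\psi_P$ from a countable dense subset of $C^\infty(M)$;
\item an integer $k$, and a member $K$ of a fixed compact exhaustion of the manifold of tuples $(z_0,\dots,z_P,v)$.
\end{itemize}
Let $\mathcal B$ be the set of weights for which some tuple in $K$ has the following properties. All arcs end at the prescribed vertices and keep distance at least $1/k$ from the base point of their type. Moreover,
\[
d_{z_j}\A_j=0\quad\text{and}\quad\A_j=\A_0\quad\text{for all }j,\qquad\Big|\det\big(\partial_\rho(\A_j-\A_0)[\psi_a]\big)_{j,a=1}^P\Big|\ge\frac1k .
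\]
All these conditions are closed, so $\mathcal B$ is closed. There are countably many choices of the data. Let $\mathcal G$ be the complement of the union of all the sets $\mathcal B$.

\emph{Step 2}: Each $\mathcal B$ has empty interior, so that $\mathcal G$ is residual.

Given $\rho$, put $\rho_s=\rho+\sum_as_a\psi_a$ for small $s\in\R^P$. With $\mathbf z=(z_0,\dots,z_P)$, consider the smooth map
\[
G(s,v,\mathbf z)=\big(\A_j(z_j;v,\rho_s)-\A_0(z_0;v,\rho_s)\big)_{j=1}^P .
\]
If $\rho_s\in\mathcal B$, there is a point $(s,v,\mathbf z)$ at which $G=0$, $\partial_{\mathbf z}G=0$, and $\partial_sG$ is invertible. Near such a point, $\{G=0\}$ is the graph $s=\Psi(v,\mathbf z)$ of a smooth map into $\R^P$. Countably many of these graphs cover all such points.

At each such point $\partial_{\mathbf z}\Psi=0$. Since $v\in\R^{P-1}$, the differential of $\Psi$ has rank at most $P-1$, so $s$ is a critical value of $\Psi$. By Sard's theorem, $\rho_s\notin\mathcal B$ for almost every small $s$.

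\emph{Step 3}: For $\rho\in\mathcal G$, the measures $\|\V\|$ of all stationary configurations with given volumes and energy span a finite-dimensional space.

Otherwise there are $P+1$ such configurations with linearly independent $\|\V_0\|,\dots,\|\V_P\|$. They are networks by Theorem \ref{the:structure}. By Lemma \ref{lem:generating}\,a), their parameters are critical points with a common critical value. By \eqref{eq:drho}, $\partial_\rho\A_j$ is a signed measure with singular part $\|\V_j\|$. Hence the $P$ measures $\partial_\rho(\A_j-\A_0)$ are linearly independent. The $\psi_a$ can then be chosen so that the determinant in Step 1 is nonzero. This puts $\rho$ into one of the sets $\mathcal B$, a contradiction.

\emph{Step 4}: Conclusion. Choose finitely many stationary networks whose measures span the space of Step 3. Split the union of their supports into the finitely many sets on which all their multiplicities are constant. Every measure in the span has constant $\mathcal H^1$-density on each of these sets. So the span contains only countably many measures with integer density. The complement of a network has finitely many components, so each network is compatible with only finitely many partitions.
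\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loj}]
If the claim fails, there are networks with at most $N$ edges such that
\[
0<|E_n-E_*|\to0\qquad\text{and}\qquad D_n<\tfrac1n|E_n-E_*|^{1-1/n}.
\]
Lemma \ref{lem:compact} bounds the multipliers and the multiplicities. Along a subsequence, the graph and the labels are therefore fixed, the parameters $z_n$ converge to some $z_*$, and the partitions converge in $L^1$. By \eqref{eq:approxode}, the edges converge uniformly to the arcs $\bar\gamma_e$ of $z_*$, some of which may have length zero.

The limiting phase $P$ has positive volume, so it contains a ball that is disjoint from these arcs. Choose the base point $o$ in this ball. For large $n$ all the networks then have the same type, and $z_*$ lies in the domain of its generating function $\A$.

Lemma \ref{lem:generating}\,b) gives $\A(z_*)=E_*$. Together with the {\L}ojasiewicz inequality for $\A$ at $z_*$, it gives
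\[
|E_n-E_*|\le C|d_z\A(z_n)|^{1/\alpha}+CD_n^2\le CD_n^{1/\alpha}
\]
for a fixed $\alpha<1$. This is a contradiction for large $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
The argument is a version of the area estimate for maps with hexagonal faces \cite[Chapter V]{LS}. Let $\Gamma$ be the support of the network and $K_g$ the Gauss curvature. By Lemma \ref{lem:compact} and \eqref{eq:approxode}, $\int_\Gamma\kappa^2\le C$ and $\mathcal H^1(\Gamma\cap B_r)\le Cr$. So there is a uniform $r>0$ such that every geodesic disk $B$ of radius at most $2r$ satisfies
\[
\int_{\Gamma\cap B}|\kappa|+\int_B|K_g|\le\frac\pi3 .
\]
By the Gauss--Bonnet theorem, the exterior angles of any simple closed curve in $\Gamma\cap B$ add up to at least $5\pi/3$. In particular, closed curves without junctions have length at least $r$, so their number is bounded.

It remains to bound the number of junctions in a disk of radius $r$. By the coarea formula, it lies in a concentric disk $B$ of radius at most $2r$ whose boundary avoids the vertices and meets $\Gamma$ transversally in $n\le C$ points.

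Call a maximal path in $\Gamma\cap B$ a \emph{zigzag} if it contains a junction and turns alternately left and right at the junctions. A zigzag is determined by any two consecutive edges. The turning angles along any of its subpaths add up to at most $\pi/3$ in absolute value. A simple closed curve made of at most two such subpaths has at most two further corners, so its exterior angles add up to at most $4\pi/3$. Hence no such curve exists.

It follows that every zigzag is a simple path with both ends on $\partial B$. Each boundary point is an end of at most two zigzags, so there are at most $n$ of them. It also follows that two different zigzags have connected intersection. This intersection cannot contain two consecutive edges, so it contains at most two junctions. Every junction lies on three different zigzags. Thus $B$ contains at most $n^2$ junctions.
\end{proof}

\end{document}
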